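# Almost Tight Bounds for the Matching Theoretic Flat Wall Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannopoulou and Wiederrecht proved that, in a bipartite graph excluding $K_{t,t}$ as a matching minor, every huge matching wall contains a matching $r$-wall which is flat after the deletion of a bounded apex set. Both of their bounds are exponential in a polynomial of $t$. We show that a wall of order $O(t^2(r+\log^2 t))$ and an apex set of $4t-4$ vertices suffice. We also show that order $\Omega(t^2r)$ is necessary for every bound on the apex set, and that $4t-O(\sqrt t)$ apex vertices are necessary for every order of the wall.

## 1 Introduction

The **Flat Wall Theorem** of Robertson and Seymour [15] describes the local structure of graphs without a $K_t$-minor. Its strength is measured by two quantities:

- the order of the wall one has to start with in order to find a flat $r$-wall, and
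- the number of apex vertices one has to delete.

Kawarabayashi, Thomas and Wollan [11] made both polynomial, and Chuzhoy [2] reached order $O(t(r+t))$ with $t-5$ apex vertices. Versions for digraphs are due to Giannopoulou et al. [3] and Hatzel et al. [9].

For bipartite graphs with perfect matchings, Giannopoulou and Wiederrecht [5] found an analogue in which flatness is expressed through Pfaffian braces. Their bounds on the order and on the apex set are
$$(2^{140}t^{76})^{2^{10}t^8+2^{12}}\,(r+2^{32+t^{30}})\qquad\text{and}\qquad t^{28}2^{61+2^{10}t^8}.$$
They leave open whether polynomial bounds exist, and we know of no later improvement.

**Our contribution.** We determine both quantities almost exactly.

**Theorem 1.1.** *There is a constant $C$ such that the following holds for all $t\ge3$, $r\ge5$ and $n\ge Ct^2(r+\log^2t)$. Let $B$ be a bipartite graph with a perfect matching $M$, and let $W$ be a matching $n$-wall in $B$ whose canonical matching is $M\cap E(W)$. Then either*

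1. *$B$ has a $K_{t,t}$-matching minor grasped by $W$, or*
2. *there are an $M$-conformal set $A$ with $|A|\le4t-4$ and an $M$-conformal matching $r$-wall $W'\subseteq W-A$ which is $\operatorname{Per}(W')$-flat in $B$ with respect to $A$. Moreover, $M\cap E(W')$ is the canonical matching of $W'$.*

**Theorem 1.2.** *Let $t\ge4$ and $r\ge7$. Even without its last sentence, Theorem 1.1 fails*

1. *for $n=\lfloor r/7\rfloor\lfloor (t-2)^2/2\rfloor$, whatever bound replaces $4t-4$, and*
2. *for every $n$, if $4t-4$ is replaced by $4t-C'\sqrt t$, where $C'$ is an absolute constant.*

Thus the optimal apex bound is $(4-o(1))t$, and the optimal order is $\Theta(t^2r)$ whenever $r\ge\log^2t$. For smaller $r$, a factor of $(\log^2t)/r$ remains open.

### 1.1 Organisation

Sections 2 and 3 contain the background and the definitions, and Section 4 proves Theorem 1.2. Section 5 summarises the proof of Theorem 1.1, which occupies Sections 6 to 9.

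### 1.2 Preliminaries

The colour classes of a bipartite graph are *black* and *white*. A set is *balanced* if it has equally many vertices of each colour. A subgraph is *conformal* if deleting its vertices leaves a graph with a perfect matching. A subgraph or vertex set is *$M$-conformal* if $M$ contains a perfect matching of it. A *bisubdivision* replaces edges by paths of odd length. All implied constants are absolute.

## 2 Background from Matching Theory

The *$M$-direction* $D(B,M)$ has vertex set $M$, and has an edge from $e$ to $f$ if the black end of $e$ is adjacent to the white end of $f$. We identify $M$-conformal subgraphs with their $M$-directions. The following facts are standard [12, 13, 14, 16].

**(F1)** The elementary components of $B$ are the strong components of $D(B,M)$, and $B$ is matching covered if there is only one. A graph on at least six vertices is a brace if and only if $D(B,M)$ is strongly $2$-connected. In a brace, deleting two vertices of each colour leaves a perfect matching, and every non-empty monochromatic set $X$ has at least $|X|+2$ neighbours or is adjacent to the whole other class. Adding edges to a brace yields a brace.

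**(F2)** A tight cut contains one edge $z$ of $M$. One of its shores, the *black shore*, has one more black than white vertices and contains all neighbours of its white vertices. In $D(B,M)$ it can only be entered through $z$, and all its vertices are reachable from $z$ inside it. The *white shore* has the dual properties. Hence perfect matchings and disjoint directed paths lift from tight cut contractions. The restriction of a tight cut to a conformal matching covered subgraph is empty or tight.

**(F3)** A signing of the edges is *Pfaffian* if all perfect matchings have the same sign in the determinant of the signed biadjacency matrix. A graph is *Pfaffian* if it has such a signing, or equivalently, no conformal bisubdivision of $K_{3,3}$. Planar graphs are Pfaffian. A matching covered graph is Pfaffian if and only if both contractions of a tight cut are. Its Pfaffian signing is then unique up to negating all edges at some vertices.

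Suppose that three braces, each on at least six vertices, pairwise intersect in exactly a $4$-cycle $C$. Their union, with any edges of $C$ deleted, is a *trisum*.

**Theorem 2.1** ([14, 16]). *A Pfaffian brace is planar, the Heawood graph, or a trisum of three Pfaffian braces. Every trisum of Pfaffian braces is Pfaffian.*

The planar braces obtained by applying this repeatedly are the *summands* of the brace. A *conformal cross* over a $4$-cycle $C$ is a pair of disjoint paths, joining its two black and its two white vertices, whose union is conformal.

**Theorem 2.2** ([6]). *Let $C$ be a $4$-cycle in a brace $G$. Then $C$ has a conformal cross if and only if $G$ is not Pfaffian.*

**Lemma 2.3.** *Let $G$ be a Pfaffian brace other than the Heawood graph.*

1. *$G$ has no subgraph $K_{2,3}$.*
2. *If $Y\subseteq G$ is non-planar, there is a balanced set $T$ of four vertices such that $G-T$ has at least three components, $Y$ meets two of them, and $G$ stays Pfaffian when the $4$-cycle on $T$ is added.*

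*Proof.* (1) Extend two disjoint edges $u,v$ of a $K_{2,3}$ to a perfect matching. Up to reversal, $u$ and $v$ form a digon with a common out-neighbour. This neighbour has internally disjoint paths to $u$ and $v$, which gives a conformal bisubdivision of $K_{3,3}$.

(2) Write $G$ as a trisum at $C$. If $V(C)$ does not work, then $Y$ lies in one of the three braces, say $G_1$, and induction yields $T$ for $G_1$. By (1), applied after adding the $4$-cycle on $T$, the graph $C-T$ is connected or empty. So distinct components of $G_1-T$ are not joined in $G-T$. The last assertion follows from Theorem 2.1. ∎

## 3 Matching Walls and Flatness

**Definition 3.1 (Matching Wall).** Take the vertices $(x,y)\in\{1,\dots,2k\}\times\mathbb Z_{2k}$, black if $x+y$ is odd. Join $(x,y)$ to $(x+1,y)$, and also to $(x,y+1)$ if $(x,y)$ is black. The *canonical matching* consists of the edges $(2i-1,y)(2i,y)$. Suppressing the vertices of degree two gives a cubic brace $J_k$. A *matching $k$-wall* is a bisubdivision of $J_k$, with the corresponding canonical matching.

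The *vertical cycle* $Q_i$ runs through the vertices with $x\in\{2i-1,2i\}$. The *perimeter* $\operatorname{Per}(W)$ is $Q_1\cup Q_k$. A *row* is the path with fixed $y$ between the two perimeter cycles. The subdivided edges of $J_k$ are *segments*, and the segments between vertical cycles are *rungs*. A *slice* consists of consecutive vertical cycles and the rungs between them. A *cell* is a face not bounded by a perimeter cycle.

The walls of [5] are of this form, with certain segments required to be subdivided. Our subwalls inherit this requirement, and our examples may be assumed to satisfy it.

A vertex of degree three has its coordinates as its *position* on the cylinder. Any other vertex has the position of the end of its segment that has the same colour. Distances between positions are taken in the maximum norm. We use two properties of walls of order at least five.

**(W1)** Every tight cut has a shore which is a subpath of a segment, or a subdivided claw whose centre has the colour of the shore and is its only vertex of degree three [5].

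**(W2)** Every cycle avoiding the perimeter is joined to the perimeter by five disjoint paths. Indeed, every row met by the cycle provides two. If it meets only two rows, a neighbouring row provides a fifth.

Let $W$ be an $M$-conformal wall in a matching covered graph. By (F2) and (W1), every tight cut has a *small shore*, which contains at most one degree-three vertex of $W$. Contracting small shores as long as possible produces a brace, called a *host* of $W$. A *remnant* of $W$ is a copy of $W$ with some segments shortened by even amounts.

A *jump* is a directed walk with at least one edge, whose ends lie in $W$ and whose edges and inner vertices do not. It leaves $W$ at a black vertex and returns at a white one, and it does not depend on $M\cap E(W)$. Properties (F2) and (W1) give the following.

**Observation 3.2.** *After contracting a small shore, every jump lifts to a jump whose ends have the same positions. Conversely, every jump whose end positions do not lie on a common segment survives with the same end positions.*

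**Definition 3.3 (Flatness [5]).** Let $A$ be conformal, and let $W'$ be a conformal wall in $B-A$ with perimeter $P$. Its *base* is the union of $W'$ and the elementary components of $B-A-P$ that meet $W'$. The wall is *$P$-flat with respect to $A$* if it has a Pfaffian host in its base, and some summand of this host contains a conformal remnant of $W'$ whose perimeter cycles bound faces of the summand.

In [5] the base is written as a union of $P$ and elementary components. As it has to contain $W'$, we read it as including the edges of $W'$ between these parts. Our proof yields a Pfaffian host even if all edges of $B$ between vertices of the base are added.

A *model* of $K_{t,t}$ is a conformal subgraph consisting of $t$ black trees and $t$ white trees, all disjoint, and an edge from a black vertex of each black tree to a white vertex of each white tree. Here all white vertices of a black tree have degree two in it, and vice versa. The wall *grasps* the model if it contains the $t$ edges that represent some perfect matching of $K_{t,t}$.

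## 4 Lower Bounds

Both examples arise by drawing new edges, called *curves*, over a wall $W$ with canonical matching $M$. After bisubdividing $W$, we may assume that curves only cross non-matching edges. We replace each crossing of two edges $b_1w_1$ and $b_2w_2$ by a new matching edge $wb$ and the edges $b_1w,b_2w,bw_1,bw_2$. The result embeds in the same surface, and $W$ and the curves are merely bisubdivided.

Each new matching edge lies on at most two curves. So if we draw a set of curves $2a+1$ times, one copy survives the deletion of any $a$ matching edges that avoid its ends.

Suppose the base of an $r$-wall contains disjoint jumps such that adding the edges between their end positions makes $J_r$ non-Pfaffian. By (F2), (F3) and Observation 3.2, the wall then has no Pfaffian host and is not flat.

*Proof of Theorem 1.2(1).* Let $d=\lfloor r/7\rfloor$. Let $\gamma$ be a horizontal line across $W$ between two rows, and mark every $d$-th cell along $\gamma$. This marks fewer than $(t-2)^2/2$ cells. Let $W'\subseteq W$ be an $M$-conformal $r$-wall. Give its faces *depths* $0,\dots,r$, by counting the vertical cycles of $W'$ that separate them from one perimeter face.

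**Claim.** *Some marked cell lies in a face of $W'$ of depth between $2$ and $r-2$.*

Suppose not. The depths of consecutive marked cells differ by at most $d$, so we may assume that all are at most $1$. Then every face met by $\gamma$ has depth at most $d+1$.

Orient matching edges from white to black and all other edges from black to white. Then $W'$ is strongly connected, and it becomes acyclic when the edges crossing $\gamma$ are deleted. Take an edge of the deepest vertical cycle, and let $Y$ be the set reachable from its head in this acyclic digraph. The edge lies on a dual cycle in the cut around $Y$ that always has $Y$ on its left. By strong connectivity, this dual cycle contains an edge crossing $\gamma$.

Follow the dual cycle from our edge in both directions until it reaches depth $d+1$. All edges seen so far enter $Y$. Close the resulting dual path with at most $2d+2$ edges, through faces of depth at most $d+1$. We obtain a cut with at most $2d+2$ edges in one direction which meets $r-d-1$ vertical cycles.

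The number of edges leaving a vertex set does not depend on the perfect matching, since the out-degrees do not. Under the canonical matching of $W'$ all vertical cycles are directed. Hence $r-d-1\le2d+2$, a contradiction. ∎

Put a crosscap into each marked cell. For every $W'$, take the hexagonal face given by the claim, and draw its three long diagonals as disjoint curves through the crosscap, sufficiently many times. For every admissible $A$, one copy survives. It lies in the base and completes a conformal bisubdivision of $K_{3,3}$, so $W'$ is not flat. The graph has no $K_{t,t}$-minor, as $K_{t,t}$ has Euler genus at least $(t-2)^2/2$. ∎

*Proof of Theorem 1.2(2).* Bisubdivide $W$ so that every degree-three vertex $p$ is the centre of a private *claw* with three legs of length two. No curve will cross a claw. Add $a$ black and $a$ white *apices*, each adjacent to all wall vertices of the other colour. Each apex $x$ gets a matching partner $x'$, drawn in a perimeter face of $W$.

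Two adjacent vertical cycles and four consecutive rungs form a conformal bisubdivision of the cube. The cube with a long diagonal is non-Pfaffian by Lemma 2.3(1). For every $M$-conformal $r$-wall $W'$ and every apex $x$, say a black one, we draw $4a+1$ copies of the following curves.

- Suppose $x'$ lies in a perimeter face of $W'$. Take consecutive black degree-three vertices $p_1,p_2$ on its boundary, and join them to $x'$ inside this face. Then move the end of each curve from $p_i$ to the tip $u_i$ of the leg $p_iw_iu_i$ that lies on a rung of $W'$. Now $w_1u_1$, $w_2u_2$ and $x'x$ share an elementary component after the perimeter is deleted. So the base contains a jump from $u_1$ through $x$ to $w_2$, which is a long diagonal of a cube.
- Suppose $x'$ lies in a cell of $W'$. Join $x'$ inside the cell to a black degree-three vertex $p$ off the perimeter. Choose a cube through $p$ that avoids the perimeter. The base contains a jump from $p$ through $x$ to any white vertex of this cube, and hence again a long diagonal.

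If $|A|<4a$, some apex survives together with one copy of its curves, so no $W'$ is flat.

It remains to show that a model of $K_{t,t}$ forces $t-a=O(\sqrt t)$. Let $N$ be a perfect matching of the graph that contains one of the model. Discard $a$ black trees, including all that contain a black apex, and likewise $a$ white trees. Prune the other trees to obtain a graph $F$ of minimum degree two which models $K_{t-a,t-a}$, except for conformality. Every apex has degree at most two in $F$, and all but $2t$ vertices of $F$ are covered by $N\cap E(F)$.

Hence all but $O(t)$ claws are *clean*: they contain no such uncovered vertex and no vertex joined to an apex in $F$ or in $N$. Exactly one edge of $N$ leaves a clean claw. Every component of $F$ inside it has odd order and needs such an edge, so there is at most one component. We contract it by bicontractions, which preserves the minor.

Deleting the apices and contracting all claws leaves a planar graph. In each angle at the centre of a claw, we may draw the moved and the unmoved curves as two separate groups. Then undoing the contraction of an unclean claw costs $O(1)$ handles, and so does restoring an apex of $F$. Thus $K_{t-a,t-a}$ has Euler genus $O(t)$. ∎

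## 5 An Outline of the Proof

From now on $B,M,W$ are as in Theorem 1.1, and **$W$ grasps no model of $K_{t,t}$**. The proof has three parts.

1. We give three constructions of $K_{t,t}$, each using only $O(t^2)$ vertical strips of width $O(\log^2t)$.
2. We delete $t-1$ matching edges to control the jumps out of almost all strips, and another $t-1$ for the jumps into them.
3. We show that an area with only short jumps and no local cross is Pfaffian as a whole, and deduce flatness.

**Columns, blocks and bands.** Let
$$\lambda=\lceil\log_2t\rceil,\quad b=\lambda^2,\quad m=\lceil t/b\rceil,\quad q=1000mb,\quad s=C_0b,\quad S=ms.$$
So $t\le mb\le3t$. Here $C_0$ is a large even constant, on which none of the bounds $O(t)$ below depends. The constant $C$ is chosen last. Passing to a subwall, we assume that $S$ divides $2n$.

Partition the cylinder into vertical *columns* of width $s$, into vertical *blocks* of $m$ columns, and into horizontal *bands* of height $S$. These are numbered consecutively, and distances between them refer to these numbers. The number of bands exceeds any given multiple of $t$ if $C$ is large.

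**Thickening.** As in [5], switch $M$ along every second vertical cycle. Call the result $M^*$, and let $D=D(B,M^*)$. A wall vertex of $D$ has the position of its black end.

Consecutive vertical cycles now have opposite directions, while the rungs point alternately right and left. Two rungs three rows apart therefore lie on a directed cycle of diameter at most $10$. These *short cycles* cover every slice with at least two vertical cycles.

The *thickening* of a connected subset of the cylinder is the union of the short cycles that come within distance $3$ of it. It is strongly connected and contains all wall vertices positioned in the set. Two sets are *clear* of each other if their distance is at least $100$, and then their thickenings are disjoint. In particular, pairwise clear curves yield disjoint directed paths, with any directions we like.

**Boxes.** Let $X\subseteq V(D)$ have size $O(t)$. Put a square of radius $100$ around each wall vertex of $X$. As long as two rectangles are within distance $200$, replace them by the smallest rectangle containing both. The resulting union $\operatorname{Box}(X)$ has total perimeter $O(|X|)$, which is at most $S/100$.

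Any curve with ends outside $\operatorname{Box}(X)$ can be diverted around these rectangles, which moves it by at most $S/100$. So all wall vertices outside $\operatorname{Box}(X)$ lie in one strong component of $W-X$. The same holds within any slice that contains a block.

## 6 Three Ways to Build $K_{t,t}$

**Observation 6.1.** *For no perfect matching $N$ does $D(B,N)$ contain disjoint sets $I_1,\dots,I_t,O_1,\dots,O_t$ with the following properties.*

- *Inside $O_i$, every vertex is reachable from some $o_i\in N\cap E(W)$.*
- *Inside $I_i$, every vertex reaches some fixed in-neighbour of $o_i$.*
- *There is an edge from $O_i$ to $I_j$ whenever $i\ne j$.*

Indeed, spanning arborescences give the trees of a grasped model, if the white end of $o_i$ is assigned to the tree of $I_i$.

**Lanes.** Like Chuzhoy [2], we route a bundle of parallel paths through prescribed places. Fix a band $\Gamma$, the *gap*, and cut the cylinder along its middle. This gives a rectangle with a top and a bottom margin. The *body* of a vertical strip is its part outside $\Gamma$. For $h=O(t)$, place $h$ horizontal tracks in each margin, clear of each other and of the bodies, and within distance $S/10$ of the bodies.

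*Lane $i$* is a curve which starts in the third block and runs to the right. It uses the $i$-th track of either margin and changes margins by vertical segments.

Suppose we are given disjoint vertical strips outside the first ten blocks, with labels in $\{1,\dots,h\}$. Assume that consecutive strips are separated by $k\ge1$ columns and have labels differing by at most $200bk$, or are separated by a whole block. At a strip labelled $i$, we let lanes $1,\dots,i$ pass above and the others below, so that its body can be attached to lane $i$. Between the strips there is room for the lanes to change margins one at a time.

Distinct lanes stay clear of each other, and so do the parts of one lane over horizontal intervals that are clear of each other. We identify lanes with their thickenings.

When groups of lanes are indexed cyclically, we place them in the order $0,-1,1,-2,2,\dots$. Cyclically consecutive groups are then at most two places apart.

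### 6.1 Crosses

A *cross* in a rectangle $\Delta$ consists of a perfect matching $N$, two disjoint directed paths in $D(B,N)$, and four curves in $\Delta$, the *leads*, from the ends of the paths to the boundary of $\Delta$. Its *support* consists of the two paths and the vertices at which $N$ differs from $M^*$. We require that

- the support meets the wall only in $\Delta$,
- the leads of the two paths alternate on the boundary, and
- each lead is clear of the other leads, of the wall vertices of the other path, and of the wall vertices at which $N$ differs from $M^*$.

The rectangle must avoid the first and last ten blocks, and its height must be at most two thirds of the circumference.

**Lemma 6.2.** *There are no $8t^2$ crosses with disjoint supports whose rectangles are pairwise separated by three columns.*

*Proof.* Choose a gap at distance at least $S$ from $2t^2$ of the rectangles, and make the changes of matching of all these crosses. Start $2t$ lanes in the order $I_t,\dots,I_1,O_1,\dots,O_t$. Direct the $I_j$ to the left and the $O_i$ to the right, and join $I_i$ to $O_i$ by nested curves on the left.

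At cross number $2t(j-1)+i$, the lanes $I_j$ and $O_i$ are adjacent. We add a path from $O_i$ to $I_j$, and then let the two lanes swap places through the cross. This is possible because both the four strands and the four leads occur in the cyclic order in, in, out, out. So they can be joined correctly in a thin annulus around the rectangle.

The labels of the crosses used differ by at most the difference of their numbers. Hence the lanes exist, contrary to Observation 6.1. ∎

### 6.2 Large trees

Fix a gap and a set of *source blocks* outside the first ten blocks. A wall vertex is *remote* if its block has distance at least $4$ from all source blocks and its band has distance at least $2$ from the gap.

Let $\Theta$ be the union of the first block, the outer half of the top margin, and the bodies of all blocks at distance at least $3$ from the source blocks. We use $mb$ lanes, which stay in the bottom margin except in source blocks and their neighbours. For $j\le t$, take a directed path along bottom track $j$ through the first two blocks. Stop it just before it meets lane $j$, and call its last vertex *port $j$*.

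Let $\Phi$ be the union of these paths and the thickening of $\Theta$. It contains all remote vertices and avoids the lanes.

**(P)** If $|X|=O(t)$ and fewer than $t$ vertices of $X$ lie in the gap, then every remote vertex outside $\operatorname{Box}(X)$ reaches a port in $\Phi-X$.

Indeed, one of the $t$ paths avoids $X$. It has a vertex outside $\operatorname{Box}(X)$ in the middle third of the first block. Every remote vertex is joined to this vertex by a curve whose $S/10$-neighbourhood lies in $\Theta$.

Let $D'$ be the subdigraph induced by $\Phi$ and all vertices off the wall. For every column $c$ of a source block, add a *source* $\hat c$ with edges to the out-neighbours in $D'$ of the body of $c$.

**Lemma 6.3.** *$D'$ has no $t$ disjoint in-trees rooted at the ports that contain $q$ sources each.*

*Proof.* Divide the lanes into groups of $b$, indexed by $\mathbb Z_m$. Independently for each block, toss a coin, choose a parity, and choose $\xi\in\mathbb Z_m$. Keep a column $c$ if it has the chosen parity, its block shows heads, and the preceding block shows tails. Send it to group $c+\xi$.

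Fix a tree and a group. Half of the sources of the tree lie in blocks of one parity. These blocks contribute independently to the group, at most one source each, and at least $q/(16m)>60b$ in expectation. By Chernoff's inequality, the probability of fewer than $b$ is at most $e^{-7b}<1/(tm)$.

So for some choice, every tree has $b$ sources in every group. Attach their bodies to the $b$ lanes of that group. These labels satisfy the condition for the lanes. Let $O_i$ be lane $i$, and let $I_j$ be the $j$-th tree without its sources. This contradicts Observation 6.1. ∎

### 6.3 Small stars

The third construction uses jumps of many different lengths at the same time.

**Lemma 6.4.** *For a large constant $C_1$, the following is impossible. There are a gap and a set of pairwise non-adjacent columns outside the first ten blocks, divided into roots and at least $C_1t^2$ sources. Every source $c$ has a jump from its body to the body of a root $\bar c$ with $|c-\bar c|\le5m$. Jumps to distinct roots are disjoint.*

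*Proof.* A root together with its sources is a *star*. Discarding half of the sources, we assume that $\bar c>c$ throughout. The other case only changes the sign of $\theta$ below.

Let $\mu$ be a power of two with $500m\le\mu<1000m$. Take *intervals* of $\mu/8$ columns, separated by $\mu/8$ columns. For some offset, a third of the sources belong to stars that lie inside an interval. Keep only these stars.

A source has *class* $k$ if $2^{k-1}<\bar c-c\le2^k$. There are $O(\lambda)$ classes, and $\mu b=O(t)$. So we can form $\lambda$ disjoint *teams*, each consisting of $C_2\mu^2b\lambda$ sources of a single class, where $C_2$ is large. For a team of class $k$, partition the intervals into $\mu/2^k$ consecutive *phases*, each containing at least $C_2\mu b\lambda2^{k-1}$ of its sources.

Independently for each interval, choose uniform reals $\xi\in[0,\mu)$ and $\theta\in[1,8]$, and set
$$f(c)=\lfloor\xi+\theta c\rfloor\in\mathbb Z_\mu .$$
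This map is injective on the interval. Independently, give each star a uniformly random *type*, which is either one of the numbers $1,\dots,b$ or one of the $\lambda$ teams.

**Claim.** *For some choice the following holds. For every team, say of class $k$, every phase, every $\beta\in\mathbb Z_\mu$, every integer $d\in[2^k,2^{k+1})$ and every type, at least $\lambda$ sources $c$ of that team and phase have $f(c)=\beta$, $f(\bar c)=\beta+d$ and a star of that type.*

The number $\theta(\bar c-c)$ lies in $[d,d+1]$ with probability at least $1/(7\cdot2^k)$. Also, $\xi+\theta c$ is uniform modulo $\mu$ and independent of $\theta$. So each source qualifies with probability at least
$$\frac1\mu\cdot\frac1{14\cdot2^k}\cdot\frac1{2b}.$$
The intervals contribute independently, at most one source each, and at least $C_2\lambda/56$ in expectation. There are only $t^{O(1)}$ requirements, so Chernoff's inequality proves the claim. ∎

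For each $\beta\in\mathbb Z_\mu$, take a group of $b$ consecutive triples of lanes. A triple consists of an *in-lane*, an *even lane* and an *odd lane*. Each team owns $\lambda$ triples of each group. We will attach a column $c$ only to a lane of group $f(c)$, so the condition for the lanes holds.

If a star has type $j\le b$, attach its root to the $j$-th in-lane of its group. Each in-lane, with these roots and the interiors of their jumps, forms a set $I$.

The sets $O$ are traced out by *tokens*, one for each triple. Consider a team of class $k$. In phase $\varphi=0,1,\dots$, its $\lambda$ tokens that started in group $\beta$ are in group $\beta_\varphi=\beta+\varphi2^k$, on the lanes of the team that have the parity of $\varphi$. A token occupies this lane over phases $\varphi-1$ and $\varphi$, and from the left end if $\varphi=0$. These parts of lanes are pairwise clear. In phase $\varphi$, the claim lets us attach to each token

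- a source whose root lies on a prescribed in-lane, for every in-lane of the groups $\beta_\varphi+d$ with $2^k\le d<2^{k+1}$, and
- unless the phase is the last, a source whose star has the type of the team and whose root is sent to group $\beta_{\varphi+1}$.

In the second case we attach the root to the next lane of the token and add the jump to $O$. No star is used twice in this way, because $f$ is injective on it.

Thus the sets are disjoint, and every $O$ is reachable from its left end. Over all phases, $O$ sends an edge to every $I$. Finally, join each in-lane at its left end to the even lane of its triple. As $\mu b\ge t$, this contradicts Observation 6.1. ∎

## 7 Step 1: Controlling the Jumps

We need a min-max version of Győri's cascade argument [7]. See [10] for an exposition and [8] for a directed variant.

**Lemma 7.1.** *Consider a digraph with a set of roots and a disjoint set of sources of in-degree zero, and let $k\ge1$. There are disjoint in-trees, one at each root and each with at most $k$ sources, and a set $X$ with the following properties. The set $X$ consists of one non-source vertex from each tree with exactly $k$ sources, and it meets every path from an uncovered source to a root.*

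*Proof.* Consider the forests that cover as many sources as possible, and call a tree with $k$ sources *full*. Let $X_0$ be the set of roots of full trees. Given $X_i$, let $G_i$ be the set of forest vertices that are neither in $X_i$ nor below it.

A *cascade* is a sequence of non-sources $u_1,\dots,u_p$, where $u_i$ lies properly below a vertex of $X_{i-1}$, replaces it to form $X_i$, and has an out-neighbour in $G_{i-1}$. Choose the forest and the cascade so that $(|G_0|,|G_1|,\dots)$ is lexicographically largest, where a sequence beats its proper prefixes.

There is a source below every $u_i$. Otherwise we could hang the subtree of $u_i$ from its out-neighbour, which enlarges $G_{i-1}$ and shrinks no earlier set.

Suppose $X_p$ misses a path from an uncovered source to a root. Then the path has an edge $ug$ with $g\in G_p$ and $u\notin G_p\cup X_p$. If $u$ lies in the forest, it extends the cascade. Otherwise add $u$ as a child of $g$. If that tree now has $k+1$ sources, remove one below its vertex in $X_p$. We either cover more sources, or enlarge $G_p$ without shrinking an earlier set. Each outcome is a contradiction. ∎

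We will repeatedly *discard* $O(t^2)$ columns, for instance those of $O(t)$ blocks. First discard the first and last ten blocks. For a remaining column $c$, the blocks at distance at least $4$ from its block form two slices. Let $\operatorname{near}(c)$ be the rest of the wall. A jump from $c$ is *long* if it ends outside $\operatorname{near}(c)$.

A set $Z$ *traps* a vertex if all wall vertices reachable from it in $D-Z$ lie in $\operatorname{Box}(Z)$. It *guards* $c$ if every long jump from $c$ meets $Z$ or ends in a vertex trapped by $Z$.

**Lemma 7.2.** *Some set of $O(t)$ vertices guards all but $O(t^2)$ columns.*

*Proof.* An *escape* from $c$ is a non-trivial directed path from $c$ to the wall which has only its first vertex in $\operatorname{near}(c)$. Give the escapes non-negative weights such that the total weight is at most $1$ from each column, at most $q$ through each vertex (not counting first vertices), and at most $q$ ending in each block.

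**Claim 1.** *The total weight is less than $1000tq$.*

Otherwise scale it to exactly $1000tq$. Call blocks and bands *lines*, and process the escapes one by one. A line is *full* once weight $q$ has been charged to it. Cut the current escape at its first wall vertex after the start that lies in a line which is not full, and charge it to that line. If there is no such vertex, leave it unchanged and charge it to its last block.

In the end, every line is charged at most $2q+1\le3q$, and at most $1000t$ lines are full. Every inner wall vertex of a path lies in both a full block and a full band.

Choose a gap at distance at least $2$ from all full bands, such that weight at most $100tq$ starts or ends in it or in an adjacent band. Among the undiscarded blocks at distance at least $4$ from all full blocks, make each a source block independently with probability $1/20$. The other blocks emit weight at most $7tq$. Since $\frac1{20}(\frac{19}{20})^7>\frac1{30}$, for some choice the paths from bodies of source blocks to remote vertices have weight more than $25tq$. They are paths of $D'$.

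Apply Lemma 7.1 to $D'$, with the ports as roots and $k=q$. By Lemma 6.3 we get $|X|<t$. By (P), each of our paths starts at a covered source, meets $X$, or ends in $\operatorname{Box}(X)$. As $\operatorname{Box}(X)$ meets at most $4t$ lines, their weight is at most $tq+tq+12tq$, a contradiction. ∎

By duality there are $z_c,x_v,y_\beta\ge0$ with $\sum z_c+q\sum x_v+q\sum y_\beta<1000tq$ such that
$$z_c+y_\beta+\sum_{v}x_v\ge1$$
for every escape from a column $c$ to a block $\beta$, where $v$ ranges over its vertices after the first. Call $\beta$ *heavy* if $y_\beta\ge1/3$, and *light* otherwise. Discard the columns with $z_c\ge1/3$ and those within ten blocks of a heavy block.

**Claim 2.** *Some set $Z$ of $O(t)$ vertices meets all escapes from remaining columns to light blocks.*

We use the rounding of Chekuri and Madan [1] for directed multiway cuts. It suffices to treat the columns whose blocks lie in one residue class modulo $10$. It also suffices to treat escapes whose inner wall vertices lie in heavy blocks.

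For a block $\beta$ of the class, consider the paths from its remaining columns to a vertex $v$ whose inner wall vertices lie in heavy blocks. Let $d_\beta(v)$ be the least $x$-weight of the interior of such a path. Let $d_1(v),d_2(v)$ be the two smallest of these numbers. For uniform $\theta\in[0,1/3)$, put $v$ into $Z$ if $d_i(v)\le\theta<d_i(v)+x_v$ for some $i\in\{1,2\}$. The expected size of $Z$ is at most $6\sum x_v=O(t)$.

Consider an escape that ends at a vertex $u$ of a light block. At most one block of the class has $u$ in the set $\operatorname{near}(c)$ of its columns. Let $g$ be the minimum of $d_\beta$ over the other blocks, so that $g(v)\in\{d_1(v),d_2(v)\}$. Then $g$ is zero at the second vertex of the escape, grows by at most $x_v$ after each vertex $v$, and satisfies $g(u)+x_u\ge1/3$. Hence the escape meets $Z$. ∎

Discard the columns within ten blocks of a wall vertex of $Z$. Let $T$ be the set of ends of escapes in $D-Z$ from remaining columns. Then $T\subseteq\operatorname{Box}(Z)$, since otherwise an escape could be continued in its slice to a light block. It follows that $T$ is closed under reachability in $W-Z$.

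By thickening a shortest curve towards $Z$, we see that every vertex of $T$ is reachable in $W-Z$ from a vertex of $T$ within distance $100$ of $Z$. The segments this close to $Z$ are cut by $Z$ into $O(t)$ directed paths. On each of them take the first vertex of $T$, if any, and a column $c_i$ with an escape to that vertex. Every jump in $D-Z$ from $T$ then ends in $T$ or in some $\operatorname{near}(c_i)$.

Discard the columns within ten blocks of some $c_i$. For a remaining column $c$, no jump in $D-Z$ leads from $T$ to $\operatorname{near}(c)$. So however a long jump from $c$ is continued in $D-Z$, it avoids $\operatorname{near}(c)$, and its wall vertices stay in $T$. Thus $Z$ guards $c$. ∎

Let $Z$ now be a smallest set that guards all remaining columns. No smaller set traps all of $Z$, since such a set would guard these columns as well.

For a set $U$ of wall vertices, let $D_U$ arise from $D$ by deleting all non-wall edges at wall vertices outside $U$.

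**Lemma 7.3.** *There is a set $U$ which contains the wall vertices in $\operatorname{Box}(Z)$ and meets $O(t)$ blocks and bands, such that no set smaller than $Z$ traps $Z$ in $D_U$.*

*Proof.* Start with the wall vertices in $\operatorname{Box}(Z)$. For $Y\supseteq Z$, let $\partial Y$ be the set of vertices of $Y$ with an out-neighbour outside $Y$ in $D_U$. Call $Y$ a *pocket* of order $|\partial Y|$ if $|\partial Y|\le2|Z|$ and the wall vertices of $Y$ lie in $\operatorname{Box}(\partial Y)$.

The least order $p(U)$ of a pocket is the least size of a set that traps $Z$ in $D_U$. The function $|\partial Y|$ is submodular, and two pockets together miss most of the wall. So the pockets of least order are closed under union and intersection.

Suppose $p(U)<|Z|$. Let $Y^+$ be the largest pocket of least order, and obtain $U'$ by adding the wall vertices in $\operatorname{Box}(\partial Y^+)$ to $U$. If $p(U')>p(U)$, this round is finished.

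Otherwise let $Y^-$ be the smallest pocket of least order for $U'$, so $Y^-\subseteq Y^+$. Since $\partial Y^-$ does not trap $Z$ in $D$, some edge $xy$ of $D$ has $x\in Y^-\setminus\partial Y^-$ and $y\notin Y^-$. This edge is missing from $D_{U'}$, so $y$ is a wall vertex outside $U'$. A pocket of order $p(U)$ for $U'\cup\{y\}$ would lie between $Y^-$ and $Y^+$. It would then have $x$ as an additional boundary vertex, which is impossible. Hence adding $y$ increases $p$.

After at most $|Z|$ rounds we have $p(U)=|Z|$. In each round, minimality implies that every vertex of $\partial Y^+$ is reachable from $Z$ inside $Y^+$. No wall edge joins two rectangles of $\operatorname{Box}(\partial Y^+)$, so each of them meets $U$. The final set is therefore covered by rectangles of total perimeter $O(|Z|^2)$ whose union has at most $2|Z|$ components. It meets $O(|Z|+|Z|^2/S)=O(t)$ blocks and bands. ∎

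**Lemma 7.4.** *After discarding $O(t^2)$ columns, there is an $M$-conformal set $A^+$ of at most $2t-2$ vertices which avoids the remaining columns and has the following property. A long jump of $B-A^+$ from a remaining column is not contained in an elementary component of $B-A^+$, and it ends outside $\operatorname{near}(c')$ for every remaining column $c'$.*

*Proof.* Discard the columns within ten blocks of $U$. For each remaining column $c$, add to $D_U$ a source with edges to those out-neighbours of $c$ in $D$ that lie in $U$ or off the wall. Let $R$ be the set reachable from the sources without meeting $Z$. As $Z$ is a guard, the wall vertices of $R$ lie in $\operatorname{Box}(Z)$. Apply Lemma 7.1 to the subdigraph on $R\cup Z$, with roots $Z$ and $k=2q$.

Suppose that $t$ trees are full, and let $Z_0$ be their roots. Each of their sources is realised by an edge from a specific wall vertex. Choose a gap at distance at least $3$ from the bands that meet $U$, and containing at most $q$ of these vertices for each of the $t$ trees. This excludes only $O(t)$ bands. Let the source blocks be the blocks of the remaining columns.

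We claim that $D'-R-(Z\setminus Z_0)$ has $t$ disjoint paths from $Z_0$ to the ports. Otherwise Menger's theorem gives a separator $X'$ with $|X'|<t$. The set $X'\cup(Z\setminus Z_0)$ does not trap $Z$ in $D_U$. So some path of $D_U$ avoids it and leads from $Z$ to a wall vertex outside $U\cup\operatorname{Box}(X'\cup Z)$. Take a minimal such path.

It starts in $Z_0$. It avoids $R$, since $R$ can only be left through $Z$. All its wall vertices are within distance $S$ of $U$ and hence remote. By (P) it extends to a port while avoiding $X'\cup Z$, and thus $R$. This contradicts the choice of $X'$. So the $t$ paths exist, and together with the trees they contradict Lemma 6.3.

Hence the set $X$ from Lemma 7.1 has at most $t-1$ vertices. Discard the $O(t^2)$ covered sources. A long jump from a remaining column, however it is continued, cannot meet $Z$ before $X$. Until it meets $X$, its wall vertices after the first therefore lie in $\operatorname{Box}(Z)$.

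It remains to pass from $M^*$ to $M$. Let $R'$ be the set reachable in $D-X$ from the ends of long jumps in $D-X$ that start in remaining columns. Let $R_1$ consist of the black ends of $R'$, and $R_2$ of the white ends of $R'\cup X$. All neighbours of $R_1$ lie in $R_2$, and $|R_2|=|R_1|+|X|$. Let $A^+$ be the vertex set of the $|X|$ edges of $M$ that meet $R_2$ but not $R_1$.

The set $A^+$ contains the members of $X$ off the wall, and it meets the wall only next to $U$. So a long jump of $B-A^+$ from a remaining column ends in $\operatorname{Box}(Z)$, and it contains a vertex of $R_2$. In the $M$-direction of $B-A^+$, no walk leaves $R_1\cup R_2$. Thus the jump lies on no closed walk. ∎

**Lemma 7.5.** *After discarding $O(t^2)$ further columns, every jump of $B-A^+$ from a remaining column is long or ends at most two columns away.*

*Proof.* Otherwise choose an offending jump for each of $C_3t^2$ columns, where $C_3$ is large. Choose a gap that avoids the ends of half of these jumps. Label each column independently as a source, a root or unused. Keep a jump if it leads from a source to a root and the columns adjacent to these two are unused. For some labelling we keep a fraction $3^{-6}$.

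In the union of the kept jumps, retain at each vertex off the wall only one out-going edge, chosen on a shortest path to the wall. Each kept source still has a jump to a root, and jumps to distinct roots are now disjoint. Each of them ends in some $\operatorname{near}(c')$, so by Lemma 7.4 it is not long. This contradicts Lemma 6.4. ∎

Exchanging the colours reverses $D$, and all arguments so far are invariant under this. So we obtain a set $A^-$ which does the same for the jumps *into* columns. Let $A=A^+\cup A^-$, so that $|A|\le4t-4$. A column is *good* if it was discarded in neither application. All but $O(t^2)$ columns are good.

## 8 Step 2: From Local to Global Pfaffian Structure

In this section $K$ is any matching covered graph with a wall $W$ of order $n$ and a perfect matching $M^*$ that is switched on $W$ as before. Let $\ell=10s$, and let $w$ be a large constant. *Near* means within distance $O(\ell)$, with a constant independent of $w$.

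We assume that the ends of every jump are within distance $\ell$ of each other, and further than $3wℓ$ from the perimeter. Give each vertex off the wall the position of the start of some jump through it. Adjacent vertices are then within distance $3\ell$. Since consecutive wall vertices on a directed path are also this close, we have the following.

**(L)** Let $|X|\le5$. A directed path in $K-X$ visits a wall vertex outside $\operatorname{Box}(X)$ before it gets $50\ell$ away from its start. The same holds backwards from its end. Hence a path whose ends are near $z$ can be rerouted through $W-X$ so that it stays near $z$.

Let $z$ be within $w\ell$ of an end of a jump. The *window* $K_z$ consists of the thickening $W_z$ of the square of radius $w\ell$ around $z$, and of all jumps with both ends within $0.9w\ell$ of $z$. Fix wall paths that enter $W_z$ along the left and the upper half-axis and leave it along the right and the lower half-axis, each extending to distance $(w+1)\ell$. The four vertices at which they meet $W_z$ are the *terminals*.

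The window is *crossed* if, for some perfect matching of $K_z$, it has disjoint directed paths from the left to the right terminal and from the upper to the lower terminal. Together with the four fixed paths, these form a cross.

**Lemma 8.1.** *If no window is crossed, then every host of $W$ in $K$ is Pfaffian.*

*Proof.* We use induction on the number of edges. By (F2) and Observation 3.2, contracting a small shore preserves the hypotheses. So we may assume that $K$ is a brace, and that it is not planar.

**Claim 1.** *For some $z$ near a jump, the vertices within $100\ell$ of $z$ induce a non-planar graph $Y$.*

Suppose all these graphs have plane drawings. The cells within $50\ell$ of $z$ are induced non-separating cycles of the wall, so they bound faces of its part of the drawing.

Every vertex of a bridge of $W$ is joined to an attachment along a jump. If a bridge extended $20\ell$ from one of its attachments, a connected piece of it within a single drawing would thus have attachments on no common cell. So every bridge occurs completely in some drawing and fits into a cell.

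This cell is unique unless all attachments lie on one segment. For each segment, distribute these bridges over its two cells as in one drawing that contains both cells with all their bridges. Bridges confined to different segments do not overlap, and any other two bridges in a cell are drawn together in some drawing. Hence $K$ is planar, a contradiction. ∎

**Claim 2.** *There is a Pfaffian brace $G$ that agrees with $K$ within distance $w\ell/3$ of $z$. Every $M^*$-conformal subgraph of this area is Pfaffian.*

Add three matching edges $g_1,g_2,g_3$ to $K_z$, with the directed edges $g_1g_2$, $g_2g_3$ and $g_1g_3$. Add edges from the right terminal to $g_1$, from the lower terminal to $g_2$, from $g_2$ to the left terminal, and from $g_3$ to the upper terminal. The black ends of $g_1,g_2$ and the white ends of $g_2,g_3$ form a $4$-cycle $C$.

For each tight cut, most of $W_z$ lies in one shore. Contract the other shore, and repeat until a brace $G$ remains. As $K$ is strongly $2$-connected, (L) shows that no contracted shore comes within $w\ell/2$ of $z$.

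No contracted shore contains two vertices of $C$. A black one would contain the black ends of $g_1$ and $g_2$, but these are reached by disjoint paths along two half-axes. The white case is symmetric. So $C$ survives, and each of its vertices has the colour of its shore.

Suppose $G$ is not Pfaffian. By Theorem 2.2 there is a conformal cross over $C$. Choose a perfect matching that contains $g_2$ and alternates along both of its paths. By (F2) the paths lift to directed paths from $g_2$ to $g_1$ and from $g_3$ to $g_2$ through $K_z$. Then the window is crossed, a contradiction. ∎

Apply Lemma 2.3(2) to $G$ and $Y$ to obtain $T$. One component of $G-T$ contains all wall vertices within $w\ell/4$ of $z$ that lie outside $\operatorname{Box}(T)$. Some other component $U_1$ meets $Y$. Following a jump to the wall shows that each vertex of $U_1$ within $w\ell/5$ of $z$ is near a vertex of $T$. Since $U_1$ is connected and $|T|=4$, all of $U_1$ is near $z$.

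By (F1), every component of $G-T$ has a perfect matching and is adjacent to all of $T$. So $T$ is near $z$, and by the same argument so is a third component $U_2$. Thus $U_1$ and $U_2$ are components of $K-T$. Let $U_0$ be the rest of $K-T$.

By Lemma 2.3(1), no vertex of $U_2$ has two neighbours in $T$. With (F1) and Hall's theorem this gives:

**(∗)** For every balanced $\sigma\subseteq T$, the set $U_2\cup\sigma$ has a perfect matching.

Some edge $e$ between $T$ and $U_1\cup U_2$ lies in neither $W$ nor $M^*$. Otherwise every vertex of $T$ has two wall edges into $U_1\cup U_2$, and then $T\cup U_1\cup U_2$ contains a cycle of $W$, contrary to (W2). By symmetry let $e$ meet $U_1$.

Let $L$ be defined like $K_z$, with $w$ replaced by a constant that is large but much smaller than $w$. Then $L$ is Pfaffian by Claim 2. The graph $K-e$ is matching covered, and by (L) so is $L-e$.

**Claim 3.** *$K-e$ is Pfaffian.*

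Its host is Pfaffian by induction. Every non-trivial tight cut of $K-e$ separates the ends of $e$, and by (L) its small shore lies near $z$. So whenever a small shore is contracted, the other contraction is also a contraction of $L-e$, and is Pfaffian. Now apply (F3). ∎

By (F3), Pfaffian signings of $K-e$ and $L$ can be made to agree on $L-e$. They combine to a signing of $K$. Under it, a perfect matching has the sign of $M^*$ if it avoids $e$, or if it agrees with $M^*$ outside $L$.

Let $N=N_0\cup N_1$ be any perfect matching of $K$, where $N_0$ consists of the edges that meet $U_0$. Then $N_0$ covers $U_0\cup\sigma$ for a balanced $\sigma\subseteq T$.

The restriction of $M^*$ to $U_0\cup\sigma$ misses at most four vertices, all near $z$. The matching $N_0$ shows that they can be covered by at most two disjoint augmenting paths. By (L), no single vertex separates their ends locally unless it does so globally. Hence Menger's theorem gives such paths near $z$. So $U_0\cup\sigma$ has a perfect matching $N_0'$ that agrees with $M^*$ outside $L$.

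By (∗), the vertices of $N_1$ have a perfect matching $N_2$ that matches $U_1$ internally and hence avoids $e$. The three matchings $N_0\cup N_2$, $N_0'\cup N_2$ and $N_0'\cup N_1$ all have the sign of $M^*$. The relative sign of two perfect matchings depends only on their symmetric difference. So $N_0\cup N_1$ has this sign too, and $K$ is Pfaffian. ∎

Next we show that a Pfaffian host is all we need.

**Lemma 8.2.** *A wall of order $r\ge5$ with a Pfaffian host in its base is flat.*

*Proof.* We consider Pfaffian braces $G$ with a conformal remnant $H$ whose perimeter $P$ has the following property:

**(I)** Every vertex of $P$ has degree three in both $H$ and $G$, and $G-P$ is connected.

The host satisfies (I). Indeed, a tight cut of the base that contains an edge of $P$ contains no edge of the elementary components in Definition 3.3, as otherwise some perfect matching would cross it twice. So all its edges are wall edges, and each of these components lies in one shore.

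If $G$ is planar, then by (I) the perimeter cycles are induced and non-separating, so they bound faces. Otherwise $G$ is a trisum at a cycle $C$ with vertex set $T$, as it is too large to be the Heawood graph. Let $U_0,U_1,U_2$ be the three parts of $G-T$, where $U_0$ contains a vertical cycle. Let $G_0$ be the brace on $U_0\cup T$, and let $U=U_1\cup U_2$. It suffices to find a remnant satisfying (I) in $G_0$.

*The perimeter lies in $U_0$.* Every row meets $U_0$, and some row lies in it. Suppose there is a maximal subpath of $P$ outside $U_0$. Its ends lie in $T$ and so have one neighbour in each $U_i$. Hence the subpath has at least three vertices. The rows at its two ends each contain two vertices of $T$, and the row at an inner vertex contains another. This contradicts $|T|=4$.

By (W2), the part of $H$ on $U\cup T$ is now a forest, and its leaves lie in $T$.

*This forest has no disjoint paths that join the two black and the two white vertices of $T$.* Otherwise the forest consists of these paths and at most one path between them. As $T\subseteq V(H)$, the set $U\setminus V(H)$ has a perfect matching. Since $U$ is balanced, the interior of the connecting path is balanced too. So the two paths form a conformal cross in the Pfaffian brace $G+E(C)$, contrary to Theorem 2.2.

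It follows that each of the at most two degree-three vertices of $H$ in $U$ is joined, inside one of its segments, to a vertex of $T$ of its own colour by a path through $U$. Contract these paths. Now $H$ passes through $U$ only in paths between vertices of $T$, and at most one of them is even.

Replace each odd path by an edge of $C$. Suppose there is an even path, say with black ends. Then $U\setminus V(H)$ has a surplus black vertex, so a fixed perfect matching of $G-V(H)$ matches a white vertex of $T$ into $U$. Replace the even path by the path of $C$ through this vertex.

No segment has become longer, so we have a remnant in $G_0$. The vertices of $G_0$ outside it that have lost their partners form a balanced subset of $T$, and can be matched along $C$. Hence the remnant is conformal. Property (I) persists because $P\subseteq U_0$. ∎

## 9 Proof of Theorem 1.1

Group consecutive columns into *zones* of width between $2r+10w\ell$ and $2r+11w\ell$. This width is $O(r+\log^2t)$. If $C$ is large, there are $8t^2$ pairwise non-adjacent zones all of whose columns are good. By Lemmas 7.4 and 7.5, a jump of $B-A$ between good columns ends at most two columns from its start.

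A *cross of a zone* is a cross whose rectangle lies in the zone, and whose support off the wall lies on jumps of $B-A$ with both ends in the zone. Crosses of distinct chosen zones have disjoint supports, since a common vertex would yield a jump between the two zones. By Lemma 6.2, one of these zones has no cross. Fix it.

Let $K$ be the union of $W$ and all jumps of $B-A$ whose ends lie in this zone, at distance at least $4w\ell$ from its sides. Let $W'$ consist of the $r$ central vertical cycles of the zone and the rungs between them in the first $2r$ rows. Then $W'$ is a matching $r$-wall that avoids $A$, and $M$ contains its canonical matching. Let $P$ be its perimeter.

At every height, the wall has a *rightward path* in $D$. It uses only vertical cycles and rungs that point to the right, and it stays within constant distance of that height.

**Claim 1.** *Every host of $W$ in $K$ is Pfaffian.*

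Suppose the ends of a jump of $K$ are more than $\ell$ apart. Then this distance is vertical. Take a rightward path halfway between them, on the shorter side. With vertical leads from the ends of the jump, we get a cross of the zone. So there is no such jump. No window is crossed either, and Lemma 8.1 applies. ∎

**Claim 2.** *Let $Q$ be a cycle of $P$. No directed path in $K-Q$ joins the slice of all vertical cycles to the left of $Q$ and the slice of all those to its right.*

Suppose there is one, say from left to right. Add to the left slice its rungs that point to $Q$, and to the right slice its rungs that point away from $Q$. Let $E$ be a minimal directed path in $K-Q$ from the first set to the second. Its inner wall vertices lie on rungs at $Q$ that point to the left.

If $E$ stays within $100\ell$ of its start, extend it horizontally through the two slices. It then forms a cross with a subpath of $Q$.

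Otherwise the interior of $E$ has a subpath of diameter $O(\ell)$ whose ends are wall vertices at vertical distance at least $50\ell$. A rightward path halfway between them avoids this subpath, so we again obtain a cross. Both cases contradict the choice of the zone. ∎

**Claim 3.** *The base of $W'$, and the subgraph of $B$ induced by it, lie in $K$.*

Let $F$ be an elementary component of $B-A-P$ that contains a vertex $u$ of $W'$. By Lemmas 7.4 and 7.5 and their reversed versions, a jump in $F$ with an end in a good column has its other end at most two columns away.

Suppose $F$ meets one of the two slices outside $P$. In the $M$-direction of $F$, take a shortest path from $u$ to these slices and a shortest path from them to $u$. Both lie in $K$. In $W'-P$, the vertex $u$ reaches the slice inside $P$ or is reached from it. So $K-P$ has a directed path between the inner slice and an outer one. A minimal such path uses no edge of a vertical cycle, and is therefore also directed in $D$. This contradicts Claim 2.

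Hence all wall vertices of the base lie between the two outer slices. Every other vertex of the base reaches such a vertex, and is reached from one, within its component. So every non-wall edge between vertices of the base lies on a jump of $K$. ∎

Restrict to the base the contractions that produce a host of $W$ in $K$. Their shores are also small for $W'$. By (F2) and Claim 1, they turn the base into a conformal subgraph of a Pfaffian brace. Contracting further small shores gives a Pfaffian host of $W'$. The same argument applies to the induced subgraph. By Lemma 8.2, $W'$ is $\operatorname{Per}(W')$-flat in $B$ with respect to $A$. ∎

The term $\log^2t$ enters only through Chernoff's inequality and the division into teams in Lemmas 6.3 and 6.4. If these two lemmas hold for columns of constant width, then the same proof gives order $\Theta(t^2r)$ for all $r$. We do not know whether they do.
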